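\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphateo}{Theorem}
\renewcommand{\thealphateo}{\Alph{alphateo}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\Mod}{\operatorname{Mod}}

\title{Free subgroups of monodromy kernels in genus 3\\ from two $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Giannini proved that the kernels of the topological monodromy maps of the strata $\cH^{nh}(4)$ and $\cH(3,1)$ contain a free group of rank $2$. His proof relies on Wajnryb's non-injectivity theorem and on the acylindrical hyperbolicity of spherical Artin groups modulo their centers. We give an elementary proof that uses neither. Wajnryb's element is the braid relator of two conjugates of a standard generator, and a pair of $2\times2$ matrices shows that these two conjugates generate a free group. The passage from Artin groups to strata is a covering map, obtained by completing the cube in the equation of a plane quartic.
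\end{abstract}

\section*{Introduction}

A loop of translation surfaces determines a mapping class of the underlying surface, and one would like to know how much of the loop this mapping class remembers. Giannini \cite{Gia} showed that for two strata in genus $3$ a non-abelian free group of loops is forgotten. The purpose of this article is to give a short proof of his theorem in which every computation can be done by hand.

\textbf{Strata and monodromy.} A \textit{translation surface} is a pair $(X,\omega)$ consisting of a compact Riemann surface and a non-zero holomorphic $1$-form. The pairs of genus $g$ whose zeros have orders $k_1,\dots,k_m$ form an orbifold, the \textit{stratum} $\cH(k_1,\dots,k_m)$. We write $\cH^{nh}(4)$ for the component of $\cH(4)$ on which $X$ is not hyperelliptic. Treating the zeros as marked points, we obtain for each component $\cC$ of a stratum the \textit{topological monodromy map}
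$$\rho_\cC:\pi_1^{orb}(\cC)\rightarrow\Mod_{g,m}.$$
Interest in this map comes from a conjecture of Kontsevich--Zorich relating $\pi_1^{orb}(\cC)$ to mapping class groups \cite{KZ}. Its image was determined by Calderon--Salter for non-hyperelliptic components with $g\geq5$ \cite{CS}; see \cite{CY} for a survey. Our subject is the following result on its kernel.

\begin{alphateo}[{Giannini \cite[Theorem A]{Gia}}]
\label{A}
If $\cC$ is $\cH^{nh}(4)$ or $\cH(3,1)$, then $\ker\rho_\cC$ contains a free group of rank $2$.
\end{alphateo}

\textbf{Artin groups.} The \textit{Artin group} $A(\Gamma)$ of a finite simple graph $\Gamma$ has a generator $a_i$ for each vertex $i$. The relations are $a_ia_ja_i=a_ja_ia_j$ for adjacent vertices and $a_ia_j=a_ja_i$ for all other pairs. Suppose that $\gamma_i$ are simple closed curves on an oriented surface $S$, possibly with boundary and marked points, and that the geometric intersection number $I(\gamma_i,\gamma_j)$ is $1$ for adjacent vertices and $0$ otherwise. Sending $a_i$ to the Dehn twist $T_{\gamma_i}$ then defines a \textit{geometric homomorphism} $A(\Gamma)\rightarrow\Mod(S)$.

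We say that $\Gamma$ \textit{contains} $E_6$ if six of its vertices span the graph
$$
\begin{array}{ccccccccc}
 & & & &1& & & & \\
 & & & &\vert& & & & \\
2&-&3&-&4&-&5&-&6
\end{array}
$$
so that $a_1,\dots,a_6$ satisfy the relations of $A(E_6)$. Following Wajnryb \cite{Waj}, we set
\begin{gather*}
a=a_1,\qquad b=a_4\,(a_3a_5)\,(a_2a_4a_6)\,(a_3a_5)\,a_4,\qquad c=b^{-1}ab,\\
w=aca\,(cac)^{-1}.
\end{gather*}

\begin{alphateo}
\label{B}
Let $\Gamma$ be a finite simple graph containing $E_6$. Then $a$ and $c$ freely generate a free subgroup of $A(\Gamma)$. The elements $w$ and $a^{-1}wa$ generate a free group of rank $2$ that lies in the kernel of every geometric homomorphism of $A(\Gamma)$.
\end{alphateo}

This includes Wajnryb's theorem that such homomorphisms are never injective. It also includes \cite[Theorem B]{Gia}, where $w$ is conjugated by an unspecified power of a word of length $24$; here one standard generator suffices.

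\textbf{Earlier work.} The elements $b$ and $w$ are due to Wajnryb, as is the fact that $w$ is killed by geometric homomorphisms (Lemma \ref{curves}, for which we include a proof). He showed that $w\neq1$ by means of Garside's algorithm. Giannini starts from that result and lets $A(E_6)$ modulo its center act on the additional length graph. The free group then comes from theorems of Calvez--Wiest \cite{CW}, Antol\'in--Cumplido \cite{AC} and Abbott--Dahmani \cite{AD}. To reach the strata, he uses results of Pinkham \cite{Pin} and Looijenga--Mondello \cite{LM}, together with a Hopf property deduced from the linearity of $A(E_7)$. He later extended the theorem to $\cH^{even}(6)$ \cite{Gia4}.

The idea of detecting a monodromy kernel with a second representation by reflections is due to Carlson--Toledo \cite{CT}. The work closest to ours in method is that of Salter \cite{Sal} on the family of all smooth plane curves of a given degree. He shows that $w$ has infinite order in the Carlson--Toledo representations, which are given by formulas of Burau type at roots of unity, and he obtains free subgroups from Zariski density and the Tits alternative.

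\textbf{The present proof.} Our contribution is to study the pair $a,c$ in place of the word $w$. In the Burau representation these two elements preserve a plane, and a comparison of degrees shows that they act on it as a free group. This one computation replaces both the Garside theory and the hyperbolic geometry. It was suggested by the freeness criteria for pairs of Dehn twists \cite[Section 3.5]{FM}, \cite{Kea}, which we do not use.

As in \cite{Gia}, the link with strata is the deformation space of the singularity $E_6$ or $E_7$. The normal forms of quartics involved are classical \cite{Shi,Pin,LM}. By keeping track of $\omega$ itself, and not only of its divisor, we obtain a covering of the marked stratum, so that injectivity on fundamental groups is automatic. Beyond textbook material, the proof of Theorem \ref{A} quotes only the Arnold--Brieskorn theorem (Theorem \ref{AB}), which the original proof also uses.

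\textbf{Projective strata.} Let $\PP\cC$ be the quotient of $\cC$ by the rescaling of $\omega$. The next statement combines the theorem of Looijenga--Mondello with Pinkham's result and \cite[Theorem C]{Gia}. We do not need it for Theorem \ref{A}, but it follows quickly from the same covering.

\begin{alphateo}
\label{C}
The groups $\pi_1^{orb}(\PP\cH^{nh}(4))$ and $\pi_1^{orb}(\PP\cH(3,1))$ can be identified with $A(E_6)$ and $A(E_7)$ modulo their centers, in such a way that the monodromy of each standard generator is a Dehn twist.
\end{alphateo}

\textbf{Structure of the paper.} Section 1 sets up the Burau representation and computes one vector in it. Section 2 shows that $w$ lies in the kernel, and Section 3 proves Theorem \ref{B}. Section 4 introduces the marked strata and two families of quartics. Theorems \ref{A} and \ref{C} are proved in Section 5.

\section{Artin groups and the Burau representation}

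In this section we recall the Burau representation of $A(\Gamma)$; see \cite{Squ} or \cite[Section 2]{BQ}. Let $V$ be the vector space over the field $\QQ(q)$ with one basis vector $e_i$ for each vertex of $\Gamma$. Write $j\sim i$ for adjacency, and for $v=\sum v_je_j$ put
\begin{equation}
\label{burau}
\ell_i(v)=(1+q^2)v_i-q\sum_{j\sim i}v_j,\qquad\quad a_iv=v-\ell_i(v)e_i.
\end{equation}
Thus $a_i$ changes only the $i$-th coordinate, by the rule
\begin{equation}
\label{rule}
v_i\longmapsto-q^2v_i+q\sum_{j\sim i}v_j.
\end{equation}
The same rule with $q^{-1}$ in place of $q$ gives the inverse of $a_i$.

\begin{lemma}
The formulas (\ref{burau}) define an action of $A(\Gamma)$ on $V$.
\end{lemma}
\begin{proof}
Write $a_i=1-R_i$, where $R_iv=\ell_i(v)e_i$. If $i$ and $j$ are distinct and not adjacent, then $R_iR_j=R_jR_i=0$, so $a_i$ and $a_j$ commute. If $i\sim j$, then $R_i^2=(1+q^2)R_i$ and $R_iR_jR_i=q^2R_i$. Hence
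$$a_ia_ja_i=1-R_i-R_j+R_iR_j+R_jR_i,$$
which is symmetric in $i$ and $j$.
\end{proof}

\textbf{The vector $be_1$.} From here to the end of Section 3, the graph $\Gamma$ contains $E_6$. We apply the five factors of $b$ to $e_1$ in turn, using (\ref{rule}). The coordinate $v_1$ stays equal to $1$, the coordinates outside $E_6$ stay equal to $0$, and the others are as follows.
\begin{equation}
\label{table}
\begin{array}{l|lll}
\text{after}&v_4&v_3=v_5&v_2=v_6\\ \hline
a_4&q&0&0\\
a_3a_5&q&q^2&0\\
a_2a_4a_6&q+q^3&q^2&q^3\\
a_3a_5&q+q^3&q^2+q^4&q^3\\
a_4&q+q^3+q^5&q^2+q^4&q^3
\end{array}
\end{equation}
The sequence of factors is a palindrome, and the generators within each factor commute. So $b^{-1}e_1$ is obtained from $be_1$ by replacing $q$ with $q^{-1}$. Therefore
\begin{equation}
\label{pairings}
\ell_1(be_1)=1-q^4-q^6,\qquad\quad\ell_1(b^{-1}e_1)=q^2-q^{-2}-q^{-4}.
\end{equation}

\section{Dehn twists and Wajnryb's relation}

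In this section we check that $a$ and $c$ satisfy the braid relation once they are mapped to a mapping class group.

\begin{lemma}[Wajnryb]
\label{curves}
Every geometric homomorphism $\varphi:A(\Gamma)\rightarrow\Mod(S)$ satisfies $\varphi(w)=1$.
\end{lemma}
\begin{proof}
The elements $\varphi(a)$ and $\varphi(c)$ are the twists about $\gamma_1$ and $\varphi(b)^{-1}\gamma_1$. Twists about curves that meet once satisfy the braid relation, so it suffices to show that $I(\gamma_1,\varphi(b)\gamma_1)=1$.

This number is odd. Indeed, $T_{\gamma_i}$ acts on classes $\sum v_j[\gamma_j]\in H_1(S;\ZZ/2)$ by the rule (\ref{rule}) with $q=1$. By (\ref{table}), the class of $\varphi(b)\gamma_1$ is $[\gamma_1]+[\gamma_2]+[\gamma_4]+[\gamma_6]$, and its intersection with $[\gamma_1]$ is $1$.

It remains to show that the number is at most $1$. Put the six curves in minimal position, and let $N$ be a thin regular neighborhood of the chain $\gamma_2\cup\dots\cup\gamma_6$. We use the standard model of $N$ as a double cover of a disk \cite[Section 9.4]{FM}:
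$$N=\{(x,y)\in\CC^2\mid y^2=(1-x^2)(4-x^2)(9-x^2),\ |x|\leq5\}.$$
The curves of the chain lie over the five segments between consecutive branch points, and their Dehn twists are the lifts, fixing $\partial N$, of the standard generators of the braid group on six strands. The intersection $\alpha=\gamma_1\cap N$ is a single arc, which cuts across one of the two bands that run along $\gamma_4$ from $\gamma_3$ to $\gamma_5$. We may therefore take $\alpha$ to be one of the two disjoint arcs over the imaginary diameter. These two arcs are distinguished by the sign of the real number $y$.

In the positive braid $\Delta=b\,(a_2a_3a_2)(a_5a_6a_5)$ any two strands cross exactly once, so $\Delta$ is the half twist. Since $\gamma_1$ is disjoint from $\gamma_2,\gamma_3,\gamma_5,\gamma_6$, we have $\varphi(b)\gamma_1=\varphi(\Delta)\gamma_1$. Represent $\Delta$ by the map that rotates the disk $|x|\leq4$ through $\pi$, and the circle $|x|=5-\theta$ through $\theta\pi$ for $0\leq\theta\leq1$. Then $\varphi(\Delta)$ is represented by the lift $h$ that fixes $\partial N$, extended by the identity outside $N$.

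Over $4\leq|x|\leq5$ the surface $N$ consists of two annuli, and $h$ preserves each of them. On each annulus
$$y=\pm\sqrt{-1}\;x^3\sqrt{(1-x^{-2})(1-4x^{-2})(1-9x^{-2})}$$
is an odd function of $x$. So $h(x,y)=(-x,-y)$ over $|x|=4$, and hence over all of $|x|\leq4$. Over this disk $h(\alpha)$ misses $\alpha$, because the sign of $y$ has changed. Over $4<|x|<5$ it also misses $\alpha$, because its projection avoids the imaginary axis. Thus $h(\gamma_1)$ and $\gamma_1$ coincide along the single arc $\gamma_1\setminus\operatorname{int}N$ and are disjoint elsewhere. Pushing them apart along this arc leaves at most one crossing.
\end{proof}

\section{Free subgroups of the kernel}

In this section we prove Theorem \ref{B}, whose first assertion is Lemma \ref{free} below.

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{curves}, both
$$w=acac^{-1}a^{-1}c^{-1}\quad\text{and}\quad w'=a^{-1}wa=cac^{-1}a^{-1}c^{-1}a$$
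lie in the kernel of every geometric homomorphism. By Lemma \ref{free} they are words in a free basis $a,c$. They do not commute, since $ww'$ has reduced length $8$ and $w'w$ has reduced length $12$. Two non-commuting elements of a free group generate a free group of rank $2$.
\end{proof}

\begin{lemma}
\label{free}
The elements $a$ and $c$ freely generate a free subgroup of $A(\Gamma)$.
\end{lemma}
\begin{proof}
In the Burau representation we have
$$av=v-\ell_1(v)\,e_1,\qquad cv=v-\ell_1(bv)\,b^{-1}e_1.$$
The vectors $e_1$ and $q^2b^{-1}e_1$ are independent by (\ref{table}), and they span a plane preserved by $a$ and $c$. By (\ref{pairings}), the matrices in this basis are
$$
a=\begin{pmatrix}-q^2&\ -q^4+1+q^{-2}\\0&1\end{pmatrix},\qquad
c=\begin{pmatrix}1&0\\q^4+q^2-q^{-2}&\ -q^2\end{pmatrix}.
$$
Let the degree of a rational function be the degree of its numerator minus that of its denominator, with $\deg0=-\infty$. Consider the disjoint non-empty sets of vectors
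$$Y_a=\{(\xi,\eta)\mid\deg\xi>\deg\eta\},\qquad Y_c=\{(\xi,\eta)\mid\deg\xi<\deg\eta\}.$$
For any integer $k\neq0$ we have
$$a^k(\xi,\eta)=\bigl((-q^2)^k\xi+r_k\eta,\ \eta\bigr),\qquad r_k=\frac{1-(-q^2)^k}{1+q^2}\,(-q^4+1+q^{-2}).$$
The degree of $r_k$ is $\max(2k,0)+2$, which exceeds both $2k$ and $0$. If $(\xi,\eta)\in Y_c$, the first coordinate of $a^k(\xi,\eta)$ therefore has degree $\deg r_k+\deg\eta>\deg\eta$. So $a^kY_c\subset Y_a$. The off-diagonal entry of $c$ also has degree $4$, so the same argument gives $c^kY_a\subset Y_c$. The ping-pong lemma \cite[Section 3.5]{FM} completes the proof.
\end{proof}

\section{Marked strata and families of quartics}

In this section we introduce the two spaces to be compared. We treat both strata together: either $n=6$, $m=1$ and $\cC=\cH^{nh}(4)$, or $n=7$, $m=2$ and $\cC=\cH(3,1)$.

\subsection{The marked stratum}

A \textit{marking} of $(X,\omega)\in\cC$ is an isotopy class of orientation-preserving diffeomorphisms from a fixed genus $3$ surface with $m$ marked points to $X$, taking the marked points to the zeros of $\omega$. The marked surfaces form a complex submanifold $\TC$ of the Hodge bundle over Teichm\"uller space, and $\cC$ is the orbifold $\TC/\Mod_{3,m}$. An element of $\pi_1^{orb}(\cC)$ is a mapping class $g$ together with a homotopy class of paths from a base point $\tau\in\TC$ to $g\tau$, and $\rho_\cC$ sends it to $g$. Hence
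\begin{equation}
\label{kernel}
\ker\rho_\cC=\pi_1(\TC,\tau).
\end{equation}

\subsection{The quartics}

For $s\in\CC^n$ let
$$
f_s=\begin{cases}
x^3+(s_1y^2+s_2y+s_3)\,x+y^4+s_4y^2+s_5y+s_6&\text{if }n=6,\\
x^3+(y^3+s_1y+s_2)\,x+s_3y^4+s_4y^3+s_5y^2+s_6y+s_7&\text{if }n=7.
\end{cases}
$$
These are the standard miniversal deformations of the singularities $f_0=x^3+y^4$ and $f_0=x^3+xy^3$ of types $E_6$ and $E_7$. Let $U\subset\CC^n$ be the set of parameters for which the affine curve $f_s=0$ is smooth. Its complement $\Pi$ is a hypersurface, whose general point corresponds to a curve with one node and no other singularity. A \textit{meridian} is a loop in $U$ freely homotopic to the boundary of a small complex disk transverse to $\Pi$ at a general point.

\begin{theorem}[{Arnold \cite{Arn}, Brieskorn \cite{Bri}; see also \cite[Chapter 3]{AGV}}]
\label{AB}
There is an isomorphism $A(E_n)\cong\pi_1(U)$ under which the standard generators are meridians.
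\end{theorem}

Let $X_s\subset\PP^2$ be the closure of the curve $f_s=0$. It is smooth at $[1:0:0]$ because of the term $x^3$. The line at infinity meets $X_s$ at this point with multiplicity $4$ if $n=6$. If $n=7$ the multiplicity is $3$, and there is one further, transverse, intersection. So for $s\in U$ the curve $X_s$ is a smooth quartic, and in particular it is not hyperelliptic.

Recall that on a smooth quartic with affine equation $f=0$ the form $\omega=dy/\partial_xf$ is holomorphic, its divisor is cut out by the line at infinity, and $x\omega,y\omega,\omega$ is a basis of the holomorphic $1$-forms. With $\omega_s=dy/\partial_xf_s$ we thus get a family $(X_s,\omega_s)\in\cC$ over $U$. Let
$$\varphi:A(E_n)\cong\pi_1(U)\rightarrow\Mod_{3,m}$$
be its monodromy. Let $\widetilde U\rightarrow U$ be the covering whose fiber over $s$ is the set of markings of $(X_s,\omega_s)$. Then $\pi_1(\widetilde U)=\ker\varphi$ at any lift of the base point, and the family defines a holomorphic map
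$$\Phi:\widetilde U\rightarrow\TC.$$

\section{The monodromy of $\cH^{nh}(4)$ and $\cH(3,1)$}

In this section we deduce Theorem \ref{A} from two propositions about $\varphi$ and $\Phi$, prove those propositions, and end with Theorem \ref{C}.

\begin{proof}[Proof of Theorem \ref{A}]
The graph $E_n$ contains $E_6$, and $\varphi$ is geometric by Proposition \ref{geometric}. So $\pi_1(\widetilde U)=\ker\varphi$ contains a free group of rank $2$ by Theorem \ref{B}. By Proposition \ref{covering} the map $\Phi$ is a covering. It therefore embeds $\pi_1(\widetilde U)$ in $\pi_1(\TC)$, which is $\ker\rho_\cC$ by (\ref{kernel}).
\end{proof}

The first proposition is classical, and we include the short argument.

\begin{proposition}
\label{geometric}
The homomorphism $\varphi$ is geometric.
\end{proposition}
\begin{proof}
By the Picard--Lefschetz theorem, the monodromy of the meridian $a_i$ is the Dehn twist about a vanishing cycle $\gamma_i$. This curve is non-separating, since a quartic with a single node is irreducible. If two twists commute, their curves have intersection number $0$. If they satisfy the braid relation, their curves are isotopic or have intersection number $1$ \cite[Section 3.5]{FM}. So we need only rule out that $\gamma_i=\gamma_j$ for some $i\sim j$.

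Suppose this happens, and let $k\neq i$ be another neighbor of $j$. As $E_n$ is a tree, $I(\gamma_j,\gamma_k)=I(\gamma_i,\gamma_k)=0$, which forces $\gamma_k=\gamma_j$. Continuing along the tree, all the curves coincide, and the image of $\varphi$ is infinite cyclic. However, $f_0$ is weighted homogeneous, so the loop of curves $f_0+\zeta=0$, $|\zeta|=1$, is trivialized by rotating $x$ and $y$. Its monodromy is an automorphism of finite order that multiplies $x$ by a primitive cube root of unity. This is a non-trivial torsion element in the image of $\varphi$, a contradiction.
\end{proof}

\begin{proposition}
\label{covering}
The map $\Phi$ is a covering with $d$ sheets, where $d=5$ if $n=6$ and $d=4$ if $n=7$.
\end{proposition}
\begin{proof}
A \textit{normal form} of $(X,\omega)\in\cC$ is a parameter $s\in U$ together with an isomorphism $(X,\omega)\cong(X_s,\omega_s)$. Marked surfaces of genus $3$ have no non-trivial automorphisms, so the fiber of $\Phi$ over a marked surface is the set of its normal forms. We now count them.

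The curve $X$ is not hyperelliptic. For $n=6$ this holds by definition. For $n=7$, a hyperelliptic involution would send $\omega$ to $-\omega$ and so fix the triple zero, whereas an anti-invariant form has even order at a fixed point. Let $p$ be the zero of $\omega$ of highest order, and choose a basis $\eta_1,\eta_2,\omega$ of the holomorphic $1$-forms with $\eta_2(p)=0$. It embeds $X$ as a smooth quartic with affine coordinates $x=\eta_1/\omega$ and $y=\eta_2/\omega$. Here $p=[1:0:0]$, and the line at infinity cuts out the divisor of $\omega$. There is thus a unique scaling of the affine equation $f$ for which $\omega=dy/\partial_xf$.

The other choices of basis correspond to the substitutions
\begin{equation}
\label{subst}
f\longmapsto\frac1{\alpha\beta}\,f(\alpha x+\alpha'y+\alpha'',\ \beta y+\beta'),\qquad\alpha\beta\neq0,
\end{equation}
where the factor $1/\alpha\beta$ preserves the condition $\omega=dy/\partial_xf$. The normal forms are exactly the choices of basis for which $f$ is one of the polynomials $f_s$.

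The divisor of $\omega$ shows that the quartic part of $f$ is $\mu y^4$ if $n=6$ and $\mu xy^3+\nu y^4$ if $n=7$, with $\mu\neq0$. Therefore
$$f=\kappa x^3+L(y)x^2+P(y)x+Q(y),\qquad\deg L\leq1,$$
and $\kappa\neq0$ because $X$ is smooth at $p$. Completing the cube by $x\mapsto x-L(y)/3\kappa$ removes $L$. A unique translation of $y$ then removes the $y^3$ term of $Q$ if $n=6$, or the $y^2$ term of $P$ if $n=7$. The substitutions (\ref{subst}) that preserve these two conditions are those with $\alpha'=\alpha''=\beta'=0$. Such a substitution turns both $\kappa$ and $\mu$ into $1$ precisely when
$$\beta=\kappa\alpha^2\qquad\text{and}\qquad
\begin{cases}\mu\kappa^3\alpha^5=1&\text{if }n=6,\\ \mu\kappa^2\alpha^4=1&\text{if }n=7.\end{cases}$$
So there are exactly $d$ normal forms.

Over a small ball $B\subset\TC$ the forms $\eta_1,\eta_2$ can be chosen to vary holomorphically. The coefficients of $f$ and the $d$ roots $\alpha$ then vary holomorphically too. This gives $d$ continuous sections of $\Phi$ over $B$ whose images partition $\Phi^{-1}(B)$. The image of a section is closed in $\Phi^{-1}(B)$, so each of these finitely many images is also open. Hence $B$ is evenly covered.
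\end{proof}

The proof of Theorem \ref{A} is now complete. We finish with the projective strata, following the orbit argument used for $E_8$ in \cite{Gia4}.

\begin{proof}[Proof of Theorem \ref{C}]
Let $(k,l)=(4,3)$ if $n=6$ and $(k,l)=(3,2)$ if $n=7$, so that $d=2k-l$. Let $\lambda\in\CC^*$ act on $U$ by $f_{\lambda\cdot s}(x,y)=\lambda^{3k}f_s(\lambda^{-k}x,\lambda^{-l}y)$. The map $(x,y)\mapsto(\lambda^kx,\lambda^ly)$ is an isomorphism from $(X_s,\lambda^{-d}\omega_s)$ to $(X_{\lambda\cdot s},\omega_{\lambda\cdot s})$. In particular, the $d$-th roots of unity permute the $d$ normal forms of a surface simply transitively. By Proposition \ref{covering}, the orbifold $\cC$ is the quotient of $U$ by these roots of unity, and so $\PP\cC$ is the orbifold $U/\CC^*$. Hence $\pi_1^{orb}(\PP\cC)=A(E_n)/\langle z\rangle$, where the central element $z$ is an orbit of the unit circle. The standard generators have Dehn twists as monodromy by Proposition \ref{geometric}.

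The exponent sum of a loop in the standard generators is its linking number with $\Pi$. For the loop $f_0+\zeta$, $|\zeta|=1$, this is the Milnor number $n$. The orbit of $f_0+1$ runs $3k$ times around that loop, so $z$ has exponent sum $72$ if $n=6$ and $63$ if $n=7$. The centers of $A(E_6)$ and $A(E_7)$ are infinite cyclic, generated by $(a_1\cdots a_6)^{12}$ and $(a_1\cdots a_7)^{9}$ \cite[Section 7]{BS}. These also have exponent sums $72$ and $63$, so $z$ generates the center.
\end{proof}

\end{document}
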